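\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coef}{Coef}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\trow}{t_{\mathrm{row}}}
\newcommand{\tcol}{t_{\mathrm{col}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}

\title{Arc spaces and the fourth grading\\ on colored homology of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

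\begin{document}
\maketitle

\begin{abstract}
A conjecture of E. Gorsky, S. Gukov and M. Sto\v si\'c states that the $S^r$-colored HOMFLY polynomial
of a torus knot $T(m,n)$ is the Euler characteristic of a quadruply graded space which is self-symmetric
and has refined exponential growth in $r$. The proposed model is the space of differential forms on a
zero-dimensional moduli space of arcs on the curve $x^m=y^n$. We prove that no such quadruply graded
space exists if $m,n\ge 100$ and $r\ge 80$. The same method disproves a conjecture of Y. Huang, R. Jiang
and A. Oblomkov which relates this space to the Quot schemes of the curve.
\end{abstract}

\section{Introduction}

Let $m$ and $n$ be coprime positive integers. B. Fantechi, L. G\"ottsche and D. van Straten (\cite{fgs})
attached a zero-dimensional moduli space $\M_{m,n}$ to the curve $x^m=y^n$. E. Gorsky (\cite{gor})
identified the differential forms on $\M_{m,n}$ with the hook isotypic components of the
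finite-dimensional representation $L_{m/n}$ of the rational Cherednik algebra (\cite{beg}). This gave a
commutative model for the conjectural description (\cite{gors}) of the HOMFLY homology of the torus
knot $T(m,n)$.

E. Gorsky, S. Gukov and M. Sto\v si\'c (\cite{ggs}) extended the model to the color $S^r$. Their
moduli space $\M_{m,n,r}$ is defined by the coefficients of the equation
\begin{equation}
\label{model}
(1+u_{r+1}z^{r+1}+\ldots+u_{nr}z^{nr})^{m}=(1+v_{r+1}z^{r+1}+\ldots+v_{mr}z^{mr})^{n}.
\end{equation}
Their main conjecture is that the reduced $S^r$-colored homology of a knot has four gradings
$a,\bq,\trow,\tcol$, with the following properties (see also \cite{no}). Put $Q=\bq+\trow-\tcol$, and let
$h_r(i,j,k,l)$ be the dimension of the part with $(a,Q,\trow,\tcol)=(i,j,k,l)$. For $r=1$ one takes the
reduced triply graded Khovanov--Rozansky homology, with $\trow=\tcol$.
\begin{itemize}
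\item[(E)] \emph{Euler characteristic.} The sum $\sum(-1)^{k}h_r(i,j,k,l)\,a^{i}\bq^{\,j-k+l}$ is the
reduced $S^r$-colored HOMFLY polynomial.
\item[(S)] \emph{Self-symmetry.} One has $h_r(i,j,k,l)=h_r(i,-j,k-j,l-rj)$.
\item[(G)] \emph{Refined exponential growth.} For torus knots,
$$\sum h_r(i,j,k,l)\,a^iQ^jt^k=\Bigl(\sum h_1(i,j,k,l)\,a^iQ^jt^k\Bigr)^{r}.$$
\end{itemize}

Exponential growth is not expected for all knots (\cite{gs}), and torus knots are the main family for
which the whole conjecture was believed to hold. Polynomials with these properties were written down
for several small torus knots (\cite{ggs},\cite{gnsss}). The triply graded colored homology of torus
knots was computed by M. Hogancamp and A. Mellit (\cite{hm}), and those parts of the conjecture which can
be stated with three gradings were studied by P. Wedrich (\cite{wed}) and L. Conners
(\cite{con1},\cite{con2}). In particular, Conners proved the mirror symmetry and a doubly graded form of
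(G) for torus knots. Recently Y. Huang, R. Jiang and A. Oblomkov (\cite{hjo}) conjectured that the
quadruply graded homology also computes the higher rank Quot schemes of the curve.

We show that the conjecture is false for all large torus knots.

\begin{theorema}
Let $m,n\ge 100$ be coprime and let $r\ge 80$. Then there is no finitely supported family of nonnegative
integers $h_r(i,j,k,l)$ satisfying {\rm (E)}, {\rm (S)} and {\rm (G)} for the knot $T(m,n)$.
The same holds for $m,n\ge 60$, $r\ge 500$, and for $m,n\ge 20000$, $r\ge 34$.
\end{theorema}

The obstruction lies in the colored HOMFLY polynomial itself, so the theorem does not depend on the choice
of a colored homology theory. Property (S) pairs generators whose $\bq$-degrees differ by $(r+1)|Q|$, and
(G) prescribes the distribution of $Q$. Together they give a lower bound for the variance of the
$\bq$-degree in the lowest $a$-degree. We compute this variance exactly. For large $m,n,r$ it is smaller
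than the bound, and the reason is the inequality
\begin{equation}
\label{key}
\frac{4\pi}{9\sqrt3}-\frac{\pi}{4}=0.020734\ldots\ <\ 0.020833\ldots=\frac1{48}.
\end{equation}

\begin{corollary}
For $m,n,r$ as in the theorem, no choice of filtrations on the differential forms on $\M_{m,n,r}$ gives
a space satisfying {\rm (E)}, {\rm (S)} and {\rm (G)}.
\end{corollary}

The method also applies to Quot schemes. For $m,n\ge 60$ and large $r$ we prove that the numerator of the
rank $r$ Quot zeta function of the singularity $x^m=y^n$ is not a polynomial with nonnegative coefficients
(Theorem \ref{quot}). Hence the knot-theoretic formula conjectured for it in \cite{hjo} is false, whatever
properties one requires of the homology.

\begin{remark}
We prove nothing about $r<34$ or $\min(m,n)<60$. Our results do not contradict the triply graded theorems
quoted above, nor the existence of the ``master polynomial'' of \cite{hjo}, which is allowed to have
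negative coefficients.
\end{remark}

Section 2 expresses the lowest coefficient of the colored HOMFLY polynomial through the minors of one
matrix, and section 3 computes its variance. Section 4 compares the answer with the bound and contains the
proof of the theorem. Sections 5 and 6 treat the arc spaces and the Quot schemes.

\section{Colored invariants of torus knots}

We use the notation
$$\ell=m+n,\qquad \delta=\frac{(m-1)(n-1)}{2},\qquad c_k=\frac{1}{k\ell}\binom{k\ell}{kn},$$
$$[k]=\frac{1-q^k}{1-q},\qquad (x;q)_r=\prod_{i=0}^{r-1}(1-xq^i),\qquad q=\bq^2.$$
We write $f\doteq g$ if $f$ and $g$ agree up to a sign and a power of $q$. The number $c_1$ is the rational
Catalan number. The $c_k$ appear in Bizley's count of lattice paths (\cite{biz}), whose relation to the
colored invariants of torus knots was found in \cite{pss}.

\begin{definition}
For a partition $\lambda$ write $s_\lambda(z_1^n,z_2^n,\ldots)=\sum_\nu c_\lambda^\nu s_\nu(z_1,z_2,\ldots)$,
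where $s_\nu$ are the Schur functions. Let $\kappa(\nu)$ be the sum of the contents of the boxes of $\nu$.
We set
$$H_\lambda(q)=\sum_{\nu}c_\lambda^{\nu}\,q^{-m\kappa(\nu)/n}\,s_\nu(1,q,q^2,\ldots).$$
\end{definition}

The next statement is a special case of the Rosso--Jones formula, in the conventions of P. Etingof,
E. Gorsky and I. Losev.

\begin{theorem}(\cite{rj},\cite{egl})
\label{rj}
Up to a sign and a power of $q$, the coefficient of the lowest power of $a$ in the unreduced
$\lambda$-colored HOMFLY polynomial of $T(m,n)$ equals $H_\lambda(q)$.
\end{theorem}

For the unknot $H_{(r)}\doteq 1/(q;q)_r$. So the lowest coefficient of the reduced $S^r$-colored
polynomial is $(q;q)_rH_{(r)}(q)$, up to a sign and a power of $q$.

Consider a matrix $K=(K_{ij})_{i,j\ge0}$ over $\mathbb{Z}[[q]]$ whose $i$-th row (or $i$-th column) is
divisible by $q^i$. The traces $\tr K^k$ and the sums $e_r(K)$ of all principal $r\times r$ minors
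converge $q$-adically, and they satisfy the usual identity
\begin{equation}
\label{newton}
r!\,e_r(K)=\sum_{\sigma\in S_r}\mathrm{sgn}(\sigma)\prod_{\gamma\ \text{a cycle of}\ \sigma}\tr K^{|\gamma|}.
\end{equation}

\begin{definition}
Define polynomials $a_j(q)$ by $\sum_j a_jz^j=1/(z;q)_m$, so that $a_j=0$ for $j<0$. Put
$$K_{ij}=q^{mi}a_{n+j-i}\quad (i,j\ge 0),\qquad P_r(q)=(q;q)_r\,e_r(K).$$
\end{definition}

For $r=1$ we get the $q$-Catalan number
\begin{equation}
\label{p1}
P_1=\frac{a_n}{[m]}=\frac{[\ell-1]!}{[m]!\,[n]!},
\end{equation}
which is the Hilbert series of $\OO(\M_{m,n})$.

\begin{lemma}
\label{det}
One has $(q;q)_rH_{(r)}(q)\doteq P_r(q^{-1})$.
\end{lemma}

\begin{proof}
The standard involution on symmetric functions gives $c_{(r)}^{\nu'}=(-1)^{(n-1)r}c_{(1^r)}^{\nu}$. Moreover,
$\kappa(\nu')=-\kappa(\nu)$, and the substitution $q\mapsto q^{-1}$ takes the rational function
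$s_\nu(1,q,\ldots)$ to $(-q)^{|\nu|}s_{\nu'}(1,q,\ldots)$. Hence $H_{(r)}(q)\doteq H_{(1^r)}(q^{-1})$,
and it is enough to prove that $H_{(1^r)}\doteq e_r(K)$.

Fix $L\ge nr$. For $\alpha=(\alpha_0,\ldots,\alpha_{L-1})\in\mathbb{Z}_{\ge0}^{L}$ put
$$s_\alpha=\det(\mathsf{h}_{\alpha_i-i+j})_{0\le i,j<L},\qquad
\kappa(\alpha)=\sum_i\Bigl(\frac{\alpha_i(\alpha_i-1)}{2}-i\alpha_i\Bigr),$$
where $\mathsf{h}_j$ are the complete symmetric functions. For partitions these agree with the previous
notation. Up to an additive constant, $\kappa(\alpha)$ is a symmetric function of the numbers $\alpha_i-i$.
Therefore, if $s_\alpha$ is nonzero, sorting its rows gives $s_\alpha=\pm s_\nu$ for a partition $\nu$ with
$\kappa(\nu)=\kappa(\alpha)$.

Multiplying by the Vandermonde determinant in $L$ variables, we see that
$$s_{(1^r)}(z_1^n,z_2^n,\ldots)=\sum_{I}s_{n\mathbf{1}_I},$$
where $I$ runs over the $r$-element subsets of $\{0,\ldots,L-1\}$ and $\mathbf{1}_I$ is the indicator
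vector. Since $\kappa(n\mathbf{1}_I)=n\sum_{i\in I}(\frac{n-1}{2}-i)$, we obtain
$$q^{mr(n-1)/2}H_{(1^r)}=\sum_I\prod_{i\in I}q^{mi}\cdot s_{n\mathbf{1}_I}(1,q,\ldots)
=\Coef_{x^r}\det(X+xDY).$$
Here $X=(\mathsf{h}_{j-i})$, $Y=(\mathsf{h}_{n+j-i})$ and $D=\mathrm{diag}(q^{mi})$ are $L\times L$ matrices,
and all symmetric functions are evaluated at $(1,q,q^2,\ldots)$. The matrix $X$ is unitriangular with
inverse $((-1)^{j-i}\mathsf{e}_{j-i})$, where $\mathsf{e}_j$ are the elementary symmetric functions.
So the right hand side equals $e_r(X^{-1}DY)$. Modulo $q^{mL}$,
$$(X^{-1}DY)_{ij}\equiv q^{mi}\sum_{p\ge0}(-q^m)^{p}\,\mathsf{e}_p\,\mathsf{h}_{n+j-i-p}
=q^{mi}\Coef_{z^{n+j-i}}\frac{(q^mz;q)_\infty}{(z;q)_\infty}=K_{ij}.$$
The minors of $K$ containing an index $i\ge L$ vanish modulo $q^{mL}$. Letting $L\to\infty$ finishes
the proof.
\end{proof}

\section{Variances}

\begin{definition}
For a rational function $f(q)$ with a finite nonzero value at $q=1$ we set
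$$\Var f=\frac{d^2}{dt^2}\log |f(e^{-t})|\,\Big|_{t=0}.$$
\end{definition}

If $f$ is a Laurent polynomial with nonnegative coefficients, this is the variance of the distribution of
its exponents. We have $\Var(fg)=\Var f+\Var g$, and $\Var f$ does not change if we multiply $f$ by a
monomial or replace $q$ by $q^{-1}$. Since $\Var[k]=(k^2-1)/12$, we get
\begin{equation}
\label{V}
\Var [k]!=\frac{k(k-1)(2k+5)}{72},\qquad V:=\Var P_1=\frac{(\ell+1)(m-1)(n-1)}{12}.
\end{equation}
Let us also put
$$A=\frac{c_2}{c_1^2},\qquad B=\frac{c_3}{c_1^3}.$$
In what follows $q=e^{-t}$, and all expansions are taken at $t=0$.

\begin{lemma}
\label{expand}
Let $K$ be a matrix as in (\ref{newton}). Suppose that the traces $T_k=\tr K^k$ are rational functions of
$q$ with $T_k=c_k/t+O(1)$. Define $C$ by $T_2/T_1^2=At-Ct^2+O(t^3)$, and let $f_r=(q;q)_re_r(K)$.
Then $f_r(1)=c_1^r$ and
$$\Var f_r=r\Var f_1+r(r-1)\left(\frac{2r+5}{72}+C+\frac{2(r-2)}{3}B-\Bigl(r-\frac32\Bigr)A^2\right).$$
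\end{lemma}

\begin{proof}
We have $f_r=\frac{[r]!}{r!}f_1^r\,\Psi$, where $\Psi=r!\,e_r(K)/T_1^r$. Put $\rho_k=T_k/T_1^k$, so that
$\rho_k=O(t^{k-1})$ and $\rho_3=Bt^2+O(t^3)$. In (\ref{newton}) a permutation with $r-j$ cycles contributes
$O(t^j)$ to $\Psi$. Counting transpositions, $3$-cycles and products of two disjoint transpositions,
we get
$$\Psi=1-\binom r2\rho_2+2\binom r3\rho_3+3\binom r4\rho_2^2+O(t^3).$$
Therefore the coefficient of $t^2$ in $\log\Psi$ equals
$$\binom r2C+2\binom r3B+\left(3\binom r4-\frac12\binom r2^2\right)A^2.$$
The last bracket equals $-r(r-1)(2r-3)/4$. It remains to multiply by $2$ and to add $\Var[r]!+r\Var f_1$.
\end{proof}

\begin{lemma}
\label{traces}
The matrix $K_{ij}=q^{mi}a_{n+j-i}$ satisfies the assumptions of Lemma \ref{expand}, with $C=mn\ell/2$.
\end{lemma}

\begin{proof}
The trace $T_k$ is a sum over closed walks $i_1,\ldots,i_k,i_1$ in $\mathbb{Z}_{\ge0}$. The steps of a walk
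with a nonzero weight are at least $-n$ and add up to zero, so there are finitely many sequences of steps.
Each of them gives exactly one walk with minimum $0$, and raising a walk by $1$ multiplies its weight by
$q^{km}$. Hence $T_k=\tau_k(q)/(1-q^{km})$, where $\tau_k$ is a polynomial with nonnegative coefficients and
$$\tau_k(1)=\Coef_{z^{kn}}(1-z)^{-km}=\binom{k\ell-1}{kn}=km\,c_k.$$
If $\mu_k$ denotes the mean exponent of $\tau_k$, then
$$T_k=\frac{c_k}{t}\left(1+\Bigl(\frac{km}{2}-\mu_k\Bigr)t+O(t^2)\right),$$
and so $C=A(\mu_2-2\mu_1)$.

Now $\tau_1=a_n$ and $\tau_2=\sum_{d=-n}^{n}q^{m|d|}a_{n+d}a_{n-d}$. The mean exponent of $a_j$ is
$j(m-1)/2$. Writing $b_j=a_j(1)=\binom{m-1+j}{j}$, we find
$$\mu_2-2\mu_1=\frac{1}{\tau_2(1)}\sum_{d=0}^{n}2md\;b_{n+d}b_{n-d}.$$
This sum telescopes. Indeed, let $\phi(d)=(n+d)(\ell-d)\,b_{n+d}b_{n-d}$. The relation
$jb_j=(m-1+j)b_{j-1}$ gives $\phi(d+1)=(\ell+d)(n-d)\,b_{n+d}b_{n-d}$, hence
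$$\phi(d)-\phi(d+1)=2md\;b_{n+d}b_{n-d}.$$
So the sum equals $\phi(0)=n\ell\, b_n^2=n\ell\, m^2c_1^2$. Dividing by $\tau_2(1)=2mc_2$, we get
$\mu_2-2\mu_1=mn\ell/(2A)$.
\end{proof}

Combining the two lemmas with (\ref{V}), we obtain the exact value of the variance. We state it in the
form needed below.

\begin{theorem}
\label{formula}
For all coprime $m,n$ and all $r\ge 1$,
$$\Var P_r-\frac{r(r+1)^2}{4}\,V=r(r-1)\bigl(\alpha\,(r-2)+\beta\bigr),$$
where
$$\alpha=\frac1{36}+\frac{2B}{3}-A^2-\frac V4,\qquad
\beta=\frac18+\frac{mn\ell}{2}-\frac{A^2}{2}-\frac{5V}{4}.$$
\end{theorem}

\begin{example}
For the trefoil $c_1=2$, $c_2=21$, $c_3=1001/3$ and $V=1$, so $\alpha=1/48$ and $\beta=3/32$.
The theorem gives $\Var P_2=75/16$ and $\Var P_3=203/16$. This agrees with the known polynomials
$$P_2\doteq 1+q^2+q^3+q^6,\qquad P_3\doteq 1+q^2+q^3+q^4+q^6+q^7+q^8+q^{12}.$$
\end{example}

\section{A comparison}

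\begin{lemma}
\label{ineq}
Let $(d,w)$ be a pair of random variables taking finitely many values. Suppose that, for some constant $s$,
the pair $(d-sw,-w)$ has the same distribution as $(d,w)$. Then
$$\Var(d)\ge \frac{s^2}{4}\Var(w).$$
\end{lemma}

\begin{proof}
Put $e=d-sw/2$. The pairs $(e,w)$ and $(e,-w)$ have the same distribution, so $e$ and $w$ are uncorrelated.
Hence $\Var(d)=\Var(e)+\frac{s^2}{4}\Var(w)$.
\end{proof}

\begin{proposition}
\label{bound}
If {\rm (E)}, {\rm (S)} and {\rm (G)} hold for $T(m,n)$ and the color $S^r$, then
$$\Var P_r\ge\frac{r(r+1)^2}{4}\,V.$$
\end{proposition}

\begin{proof}
By a theorem of A. Mellit (\cite{mel}), in each $a$-degree the triply graded homology of $T(m,n)$ is
concentrated in homological degrees of one parity. Let $i_0$ be its lowest $a$-degree. There is no
cancellation in the Euler characteristic, so by Theorem \ref{rj} the graded dimension of this part is
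$P_1(\bq^2)$, up to a power of $\bq$.

By (G), the numbers $h_r(i,j,k,l)$ vanish for $i<ri_0$. Consider the probability distribution on the triples
$(j,k,l)$ which is proportional to $h_r(ri_0,j,k,l)$. Again by (G), the parity of $k$ is constant on its
support, and the generating function of $j$ is $P_1(\bq^2)^r$ up to a monomial. Thus $\Var(j)=4rV$.

Put $d=j-k+l$. Since the parity of $k$ is constant, (E) shows that the generating function of $d$ is, up to
a sign, the lowest coefficient of the reduced colored polynomial. By Theorem \ref{rj} and Lemma \ref{det},
$\Var(d)=4\Var P_r$.

Finally, the involution in (S) sends $j$ to $-j$ and sends $d$ to
$$-j-(k-j)+(l-rj)=d-(r+1)j.$$
Now apply Lemma \ref{ineq} with $w=j$ and $s=r+1$.
\end{proof}

\begin{lemma}
\label{estimate}
Let $\mu=\min(m,n)\ge 60$ and $W=mn\ell$. Then
$$\frac{\alpha}{W}<-9.844\cdot10^{-5}+\frac{0.0055}{\mu},\qquad
\frac{\beta}{W}<3.1343\cdot10^{-3}+\frac{0.0091}{\mu}.$$
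In particular, $\alpha<0$.
\end{lemma}

\begin{proof}
Put $\eta=\frac1{12}\left(\frac1m+\frac1n-\frac1\ell\right)$. This is a decreasing function of $m$ and of
$n$, so $0<\eta\le 1/(8\mu)$. We use Stirling's formula in the form
$$\log k!=\Bigl(k+\frac12\Bigr)\log k-k+\frac12\log 2\pi+\frac1{12k}-\frac{\vartheta}{360k^3},
\qquad 0<\vartheta<1.$$
It gives
$$\binom{k\ell}{kn}=\sqrt{\frac{\ell}{2\pi kmn}}\,\Bigl(\frac{\ell^\ell}{m^mn^n}\Bigr)^{k}
e^{-\eta/k+\varepsilon_k},\qquad |\varepsilon_k|<\frac1{180\mu^3}.$$
Therefore
$$A^2=\frac{\pi}{4}\,W e^{3\eta+2\varepsilon_2-4\varepsilon_1},\qquad
\frac{2B}{3}=\frac{4\pi}{9\sqrt3}\,We^{8\eta/3+\varepsilon_3-3\varepsilon_1}.$$
Also, (\ref{V}) can be written as $12V=W(1-12\eta)+1$. Define
$$f(\eta)=\frac{4\pi}{9\sqrt3}e^{8\eta/3}-\frac\pi4e^{3\eta}-\frac1{48}+\frac\eta4,\qquad
g(\eta)=\frac{19}{48}-\frac\pi8e^{3\eta}+\frac{5\eta}{4}.$$
If all $\varepsilon_k$ were zero, we would have $\alpha=Wf(\eta)+\frac1{144}$ and
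$\beta=Wg(\eta)+\frac1{48}$. The $\varepsilon_k$ change $\alpha/W$ and $\beta/W$ by less than $0.05/\mu^3$,
and $W\ge2\mu^3$. So
$$\alpha/W<f(\eta)+0.1/\mu^3,\qquad \beta/W<g(\eta)+0.1/\mu^3.$$

Both $f$ and $g$ are concave for $\eta\ge0$; for $f$ this follows from
$\frac{64}{9}\cdot\frac{4\pi}{9\sqrt3}<\frac{9\pi}{4}$. Hence they lie below their tangent lines at $0$.
Since $\frac{4\pi}{9\sqrt3}=0.80613305\ldots$ and $\frac\pi4=0.78539816\ldots$, we have
$$f(0)<-9.844\cdot10^{-5},\quad f'(0)<0.0435,\quad g(0)<3.1343\cdot10^{-3},\quad g'(0)<0.072.$$
(The negativity of $f(0)$ is the inequality (\ref{key}).) The lemma now follows from $\eta\le1/(8\mu)$
and $0.1/\mu^2<3\cdot10^{-5}$.
\end{proof}

\begin{corollary}
\label{violate}
For $m,n,r$ as in the main theorem, $\Var P_r<r(r+1)^2V/4$.
\end{corollary}

\begin{proof}
Lemma \ref{estimate} gives the following bounds.
$$\begin{array}{c|c|c|c}
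\mu\ge & \alpha/W< & \beta/W< & r-2\ge\\ \hline
60 & -6.7\cdot10^{-6} & 3.29\cdot10^{-3} & 498\\
100 & -4.34\cdot10^{-5} & 3.23\cdot10^{-3} & 78\\
20000 & -9.816\cdot10^{-5} & 3.135\cdot10^{-3} & 32
\end{array}$$
In each row $\alpha(r-2)+\beta<0$, and we apply Theorem \ref{formula}.
\end{proof}

\noindent{\bf Proof of the main theorem.} Corollary \ref{violate} contradicts the conclusion of
Proposition \ref{bound}. $\square$

\section{Arc spaces}

Let us see what goes wrong in the algebra $\OO(\M_{m,n,r})$, graded by $\deg u_i=\deg v_i=i$. Note that
$\M_{m,n,1}=\M_{m,n}$. The following description is due to \cite{egl} and \cite{ggs}; we recall the
argument.

\begin{lemma}
\label{hilb}
The Hilbert series of $\OO(\M_{m,n,r})$ equals $P_r(q^{-1})$ up to a power of $q$.
\end{lemma}

\begin{proof}
Let $L$ be the irreducible representation of the rational Cherednik algebra of $S_{nr}$ with parameter $m/n$
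and trivial lowest weight. We use three results of \cite{egl}: $L$ is the quotient of the polynomial
representation by the ideal generated by the singular polynomials of degree $mr$; it is free over the algebra
generated by the elementary symmetric polynomials $u_2,\ldots,u_r$; and the Hilbert series of $L^{S_{nr}}$
equals $(1-q)H_{(r)}(q)$ up to a power of $q$.

Write $(1+u_2z^2+\ldots+u_{nr}z^{nr})^{m/n}=\sum v_kz^k$. The proof of \cite[Theorem 4.3]{gor} does not use
coprimality, and it shows that $L^{S_{nr}}$ is the quotient of $\mathbb{C}[u_2,\ldots,u_{nr}]$ by the ideal
$(v_{mr+1},\ldots,v_{mr+nr-1})$. Taking the logarithmic derivative gives
$$nk\,v_k=\sum_{i=2}^{nr}\bigl(mi-n(k-i)\bigr)u_iv_{k-i},$$
so this ideal contains $v_k$ for all $k>mr$. Comparing with (\ref{model}), we get
$$\OO(\M_{m,n,r})=L^{S_{nr}}/(u_2,\ldots,u_r).$$
By freeness its Hilbert series is $(q;q)_rH_{(r)}(q)$ up to a power of $q$, and we apply Lemma \ref{det}.
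\end{proof}

For $r=1$ the element $u_2$ is the raising operator of an $\mathfrak{sl}_2$-triple in the Cherednik algebra,
whose Cartan element acts on $\OO(\M_{m,n})$ by $\deg-\delta$ (\cite{beg}). Let $E_r$ denote the raising
operator on $\OO(\M_{m,n})^{\otimes r}$. This space has the same dimension $c_1^r$ as $\OO(\M_{m,n,r})$. A
natural way to prove (S) and (G) would be to show that the multiplication by $u_{r+1}$ on $\OO(\M_{m,n,r})$
is conjugate to $E_r$. Such a hard Lefschetz property fails.

\begin{proposition}
For $m,n,r$ as in the main theorem, no homogeneous linear operator of degree $r+1$ on $\OO(\M_{m,n,r})$ has
the same Jordan type as $E_r$.
\end{proposition}

\begin{proof}
Suppose that such an operator exists, and choose a homogeneous Jordan basis for it. To the consecutive
vectors of a block of size $b$ assign the numbers $w=1-b,3-b,\ldots,b-1$. Then $w$ is distributed as the weight
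in the $\mathfrak{sl}_2$-module $\OO(\M_{m,n})^{\otimes r}$, so $\Var(w)=rV$. The degree $d$ of a basis vector has
variance $\Var P_r$ by Lemma \ref{hilb}. Reversing each block sends $(d,w)$ to $(d-(r+1)w,-w)$. Now
Lemma \ref{ineq} contradicts Corollary \ref{violate}.
\end{proof}

\section{Quot schemes}

Let $R=\mathbb{C}[[T^m,T^n]]$, and let $\Quot_j(R^r)$ be the variety of submodules of codimension $j$ in $R^r$.
Following \cite{hj}, consider the normalized zeta function
$$\mathcal{N}_r(t)=(t;\LL)_r\sum_{j\ge0}[\Quot_j(R^r)]\,t^j$$
with coefficients in the Grothendieck ring of complex varieties, where $\LL=[\mathbb{A}^1]$. (In this
section $t$ is an independent variable.) The conjecture ``Three frameworks over $\mathbb{C}$'' of \cite{hjo}
predicts that $\mathcal{N}_r$ is obtained from the Poincar\'e polynomial of the lowest $a$-degree part of the
quadruply graded homology by a monomial substitution. In particular, it predicts that $\mathcal{N}_r$ is a
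polynomial in $\LL$ and $t$ with nonnegative coefficients. For $n=2$ this positivity was proved in \cite{hj}.

\begin{theorem}
\label{quot}
Let $m,n\ge60$ be coprime. For all sufficiently large $r$ there is no polynomial $N(q,t)$ with nonnegative
integer coefficients such that $\mathcal{N}_r(t)=N(\LL,t)$.
\end{theorem}

The proof uses cylindric partitions. Fix a \emph{profile}, that is, a sequence of signs
$\epsilon_1,\ldots,\epsilon_\ell\in\{\pm1\}$ of which $m$ have one sign and $n$ have the other. Reading a
cylindric partition along its diagonals (\cite{bor}) and conjugating, we can describe the cylindric partitions
with entries at most $r$ as follows. They are the sequences of partitions
$\lambda^0,\lambda^1,\ldots,\lambda^\ell=\lambda^0$, each with at most $r$ parts, such that
$\lambda^s_i-\lambda^{s-1}_i\in\{0,\epsilon_s\}$ for all $s$ and $i$. Let
$$C_r(q)=\sum q^{|\lambda^1|+\ldots+|\lambda^\ell|}$$
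be their generating function. The determinantal formula in the next proof is a standard consequence of the
description by nonintersecting paths; compare \cite{gk} and \cite{hlo}.

\begin{lemma}
\label{cyl}
For any fixed profile and $r\to\infty$,
$$\Var\bigl((q;q)_rC_r(q)\bigr)=\Bigl(\alpha+\frac V4\Bigr)r^3+O(r^2).$$
\end{lemma}

\begin{proof}
Let $K_s$ be the matrix whose $(i,j)$ entry, for $i,j\ge0$, is $q^j$ if $j-i\in\{0,\epsilon_s\}$ and is $0$
otherwise. Take two $r$-element subsets $I,J\subset\mathbb{Z}_{\ge0}$. A bijection $I\to J$ which moves every
element by $0$ or $\epsilon_s$ must preserve the order. So the $(I,J)$ minor of $K_s$ equals
$q^{\sum_{j\in J}j}$ if there is such a bijection, and vanishes otherwise. Encoding $\lambda$ by the set
$\{\lambda_i+r-i\}$ and using the Cauchy--Binet formula, we get
$$C_r\doteq e_r(K'),\qquad K'=K_1\cdots K_\ell.$$

The trace of $(K')^k$ is a sum over closed walks of length $k\ell$ in $\mathbb{Z}_{\ge0}$. The number of closed
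sequences of steps is $\sum_j\binom{km}{j}\binom{kn}{j}=\binom{k\ell}{kn}$. As in Lemma \ref{traces}, the trace
equals $\tau'_k(q)/(1-q^{k\ell})$, where $\tau'_k$ is a polynomial with $\tau'_k(1)=k\ell\,c_k$. Thus
Lemma \ref{expand} applies to $K'$, and the coefficient of $r^3$ in the variance is
$\frac1{36}+\frac{2B}3-A^2=\alpha+\frac V4$.
\end{proof}

For a prime power $q$, let $\mathcal{N}^{(q)}_r(t)$ be defined in the same way as $\mathcal{N}_r(t)$, with
$\mathbb{C}$ replaced by $\mathbb{F}_q$ and classes replaced by numbers of points. We need three known facts.
\begin{enumerate}
\item (\cite{hj}) The series $\mathcal{N}^{(q)}_r(t)$ is a polynomial in $t$, and
$$\mathcal{N}^{(q)}_r(t)=q^{\delta r^2}t^{2\delta r}\,\mathcal{N}^{(q)}_r(q^{-r}t^{-1}).$$
In particular, its degree is at most $2\delta r$.
\item One has $\mathcal{N}^{(q)}_r(q^{-r})=F_r(q^{-1})$, where $F_r$ is an explicit polynomial, denoted
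$N_{m,n;r}(\cdot\,,1)$ in \cite{hjo}. By the main theorem of Y. Huang, K. Lau and K. Ono (\cite{hlo}),
$F_r(q)=(q;q)_rC_r(q)$ for a certain profile, called balanced, which does not depend on $r$.
\item The Euler characteristic sends $\mathcal{N}_r(t)$ to $P_1(t)^r$. For $r=1$ this is proved in \cite{os},
and the general case follows by localization to the fixed points of the diagonal torus of $GL_r$
(\cite{hj}).
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{quot}.} Suppose that $N$ exists. By fact 3, $N(1,t)=P_1(t)^r$. As the
coefficients of $N$ are nonnegative, its degree in $t$ is $2\delta r$. The varieties $\Quot_j(R^r)$ have
models over $\mathbb{Z}$ whose $\mathbb{F}_q$-points are the submodules of $\mathbb{F}_q[[T^m,T^n]]^r$ of
codimension $j$. Comparing the coefficients of $t^0,\ldots,t^{2\delta r}$ in $\mathcal{N}_r(t)=N(\LL,t)$
gives finitely many equalities in the Grothendieck ring, and these spread out to a finitely generated subring
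of $\mathbb{C}$. Hence $N(q,t)=\mathcal{N}_r^{(q)}(t)$ for infinitely many prime powers $q$. So the
identities in facts 1 and 2 hold for the polynomial $N$.

Consider the probability distribution on the pairs $(i,j)$ which is proportional to the coefficient of
$q^it^j$ in $N$, and put
$$w=j-\delta r,\qquad d=rj-i.$$
By fact 3, $\Var(w)=rV$. By fact 2, $\Var(d)=\Var F_r$. By fact 1, the distribution is invariant under
$(i,j)\mapsto(\delta r^2+i-rj,\ 2\delta r-j)$, which sends $(d,w)$ to $(d-rw,-w)$. Lemma \ref{ineq} gives
$$\Var F_r\ge \frac V4\,r^3.$$
Since $\alpha<0$ by Lemma \ref{estimate}, this contradicts Lemma \ref{cyl} for large $r$. $\square$

\begin{thebibliography}{99}

\bibitem{beg} Y. Berest, P. Etingof, V. Ginzburg. Finite-dimensional representations of rational Cherednik
algebras. Int. Math. Res. Not. 2003, no. 19, 1053--1088.

\bibitem{biz} M. T. L. Bizley. Derivation of a new formula for the number of minimal lattice paths from
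$(0,0)$ to $(km,kn)$. J. Inst. Actuaries 80 (1954), 55--62.

\bibitem{bor} A. Borodin. Periodic Schur process and cylindric partitions. Duke Math. J. 140 (2007),
391--468.

\bibitem{con1} L. Conners. Row-column mirror symmetry for colored torus knot homology. arXiv:2303.16271.

\bibitem{con2} L. Conners. Doubly-graded exponential growth of colored torus knot homology.
arXiv:2512.20597.

\bibitem{egl} P. Etingof, E. Gorsky, I. Losev. Representations of rational Cherednik algebras with minimal
support and torus knots. Adv. Math. 277 (2015), 124--180. arXiv:1304.3412.

\bibitem{fgs} B. Fantechi, L. G\"ottsche, D. van Straten. Euler number of the compactified Jacobian and
multiplicity of rational curves. J. Algebraic Geom. 8 (1999), 115--133.

\bibitem{gk} I. Gessel, C. Krattenthaler. Cylindric partitions. Trans. Amer. Math. Soc. 349 (1997),
429--479.

\bibitem{gor} E. Gorsky. Arc spaces and DAHA representations. arXiv:1110.1674.

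\bibitem{ggs} E. Gorsky, S. Gukov, M. Sto\v si\'c. Quadruply-graded colored homology of knots.
Fund. Math. 243 (2018), 209--299. arXiv:1304.3481.

\bibitem{gors} E. Gorsky, A. Oblomkov, J. Rasmussen, V. Shende. Torus knots and the rational DAHA.
Duke Math. J. 163 (2014), 2709--2794.

\bibitem{gnsss} S. Gukov, S. Nawata, I. Saberi, M. Sto\v si\'c, P. Su\l kowski. Sequencing BPS spectra.
arXiv:1512.07883.

\bibitem{gs} S. Gukov, M. Sto\v si\'c. Homological algebra of knots and BPS states. arXiv:1112.0030.

\bibitem{hm} M. Hogancamp, A. Mellit. Torus link homology. arXiv:1909.00418.

\bibitem{hj} Y. Huang, R. Jiang. Motivic Coh and Quot zeta functions of singular curves. arXiv:2312.12528.

\bibitem{hjo} Y. Huang, R. Jiang, A. Oblomkov. Quot scheme of points on torus knot singularities.
arXiv:2608.16086.

\bibitem{hlo} Y. Huang, K. Lau, K. Ono. Rogers--Ramanujan identities from the geometry of $X^a=Y^b$.
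arXiv:2609.20567.

\bibitem{mel} A. Mellit. Homology of torus knots. Geom. Topol. 26 (2022), 47--70.

\bibitem{no} S. Nawata, A. Oblomkov. Lectures on knot homology. arXiv:1510.01795.

\bibitem{os} A. Oblomkov, V. Shende. The Hilbert scheme of a plane curve singularity and the HOMFLY
polynomial of its link. Duke Math. J. 161 (2012), 1277--1303.

\bibitem{pss} M. Panfil, M. Sto\v si\'c, P. Su\l kowski. Donaldson--Thomas invariants, torus knots, and
lattice paths. Phys. Rev. D 98 (2018), 026022.

\bibitem{rj} M. Rosso, V. Jones. On the invariants of torus knots derived from quantum groups.
J. Knot Theory Ramifications 2 (1993), 97--112.

\bibitem{wed} P. Wedrich. Exponential growth of colored HOMFLY-PT homology. arXiv:1602.02769.

\end{thebibliography}

\end{document}
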